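\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\mathcode`\;="203B
\newcommand\ident{1\textnormal{\rq}}
\newcommand\diver{0\textnormal{\rq}}
\newcommand\cv{^{\smallsmile}}
\newcommand\f[1]{\mathfrak{#1}}
\newcommand\R[1]{\textnormal{(R#1)}}
\newcommand\Rl{\textnormal{(R8$'$)}}
\newcommand\oo{\mathsf{o}}
\newcommand\ii{\mathsf{i}}
\newcommand\gen[1]{\langle #1\rangle}

\begin{document}
\title[A sharp form of the independence of Tarski's axioms]{A sharp form of the independence of Tarski's axioms for the calculus of relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tarski's ten axioms for relation algebras are known to be independent. We determine, for every $k$, which subsets of them still axiomatize relation algebras when all valid laws in at most $k$ variables are added. For $k=0$ all ten axioms are needed. For $k=1$ five of the axioms are needed, together with any two of three others. For $k=2$ it is necessary and sufficient to keep either the associative law for addition or the distributive law for relative multiplication. This gives, for each axiom, the exact number of variables required to replace it. In particular, the associative law for relative multiplication can be replaced by laws in two variables, and relation algebras are defined, relative to Boolean algebras, by one equation in two variables but by no set of equations in one.
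\end{abstract}

\maketitle

\section{Introduction}

The calculus of relations of De\,Morgan, Peirce, and Schr\"oder was put on an axiomatic basis by Tarski~\cite{t41} in 1941. The equational form of his system consists of ten axioms, listed below as \R1--\R{10}, and its models are the relation algebras. McKinsey showed in the 1940s that the associative law for relative multiplication does not follow from the other axioms. The independence of the whole system was proved by Andr\'eka, Givant, Jipsen, and N\'emeti~\cite{agjn}, whose paper also gives the history of the problem.

Independence means that something is lost when an axiom is deleted. It does not say how much. An independence model may violate a very special case of the deleted axiom, and adding that one case to the other axioms would exclude the model. Thus, the models in~\cite{agjn} for \R2 and \R8 violate instances of these axioms that contain no variables, and the models for \R4 and \R9 violate instances with one variable. It is natural to ask whether an axiom remains independent when all valid laws with few variables are adjoined to the others.

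The first purpose of this paper is to answer that question for each axiom. The table shows the least number $k$ such that the axiom follows from the other nine together with the laws of relation algebras in at most $k$ variables.
\begin{center}\medskip
\begin{tabular}{l|cccccccccc}
axiom & R1&R2&R3&R4&R5&R6&R7&R8&R9&R10\\ \hline
variables in the axiom &2&3&2&3&1&1&2&3&2&2\\
variables needed &1&2&2&2&1&1&1&2&2&1
\end{tabular}\medskip
\end{center}
The independence theorem of~\cite{agjn} follows from the fact that no entry in the last row is zero. Five of the axioms are independent even of all one-variable laws. On the other hand, six of them, including all three that have three variables, can be replaced by laws with fewer variables than they contain.

The second purpose is to treat the deletion of several axioms at once. Theorem~\ref{T:main} lists, for every $k$, all subsets of Tarski's system that axiomatize relation algebras in the presence of the $k$-variable laws. The answer is unchanged if one adjoins all $k$-variable equations true of binary relations, whether or not they follow from Tarski's axioms. The final purpose is to give an axiom system whose only equation with three variables is the associative law for addition. Some such equation is unavoidable, and the associative law for relative multiplication cannot be the only one.

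Questions of this kind go back to Diamond and McKinsey~\cite{dm}, who proved that Boolean algebras cannot be axiomatized with two variables by constructing a non-Boolean algebra whose two-generated subalgebras are Boolean. Finite examples were given by Quackenbush~\cite{q}. All of our lower bounds use this method of small subalgebras. In the theory of relation algebras, the method has been applied to the representable algebras. J\'onsson~\cite{j91} showed that they have no equational axiomatization with finitely many variables, and Alm, Hirsch, and Maddux~\cite{ahm} proved the same relative to the weakly representable algebras. Maddux~\cite{ma89} showed that their one-variable laws do not follow from any finite set of their laws. We know of no earlier treatment of the corresponding question for Tarski's own axioms.

Several ingredients of our models are borrowed. The model for \R1 is taken from~\cite{agjn}. The model for \R4 is Lyndon's construction~\cite{ly} applied to a line with only three points. The additive part of the model for \R2 is an algebra of the kind considered in~\cite{dm} and~\cite{q}. The model for \R9 is built from a monoid of $I$-type, that is, from an involutive set-theoretic solution of the Yang--Baxter equation (see~\cite{gv} and~\cite{ess}). All verifications are by hand.

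\section{Axioms and fundamental notions}\label{S:axioms}

We use the notation of~\cite{agjn}. An algebra $\f A=(A,+,-,{;},{}\cv,\ident)$ has binary operations of \textit{addition} and \textit{relative multiplication}, unary operations of \textit{complement} and \textit{converse}, and a constant $\ident$.

\begin{definition}
A \textit{relation algebra} is a model of the following equations.
\begin{enumerate}
\item[(R1)] $r+s=s+r$.
\item[(R2)] $r+(s+t)=(r+s)+t$.
\item[(R3)] $-(-r+s)+-(-r+-s)=r$.
\item[(R4)] $r;(s;t)=(r;s);t$.
\item[(R5)] $r;\ident=r$.
\item[(R6)] $(r\cv)\cv=r$.
\item[(R7)] $(r;s)\cv=s\cv;r\cv$.
\item[(R8)] $(r+s);t=r;t+s;t$.
\item[(R9)] $(r+s)\cv=r\cv+s\cv$.
\item[(R10)] $r\cv;-(r;s)+-s=-s$.
\end{enumerate}
\end{definition}

Unary operations bind most tightly, and multiplications bind more tightly than addition. Put
\[\diver=-\ident,\qquad 1=\ident+\diver,\qquad 0=-1,\qquad r\cdot s=-(-r+-s),\]
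and write $r\le s$ for $r+s=s$. Axioms \R1--\R3 define Boolean algebras. The mirror image of \R8 is
\begin{equation}\tag{R8$'$} r;(s+t)=r;s+r;t.\end{equation}
We shall use two results from~\cite{agjn}: \Rl{} follows from \R6--\R9 (Lemma~3 there), and \R7 follows from \R1--\R6, \Rl, \R9, and \R{10} (Theorem~2 there). We also use the elementary arithmetic of relation algebras (see~\cite{ct} or~\cite{ma06}). In particular, in every relation algebra we have $\ident;r=r$, $\,0;r=r;0=0$, and
\begin{equation}\label{E:orth}
r\cdot s=0\qquad\text{if and only if}\qquad r\cv;s\le\diver;
\end{equation}
and if $f\le\ident$, then $f\cv=f$, $\,f\le f;1$, and $f;(\ident\cdot-f)=0$.

A \textit{set relation algebra} is a subalgebra of the algebra of all binary relations on a set $U$, under union, complement, composition, converse, and the identity relation. Let $E_k$ be the set of equations with at most $k$ distinct variables that hold in all relation algebras. Let $E_k^+\supseteq E_k$ be the set of such equations that hold in all set relation algebras.

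Write $\gen{r}$ and $\gen{r,s}$ for the subalgebras generated by the displayed elements. In a model of $E_k$, any $k$ elements generate a relation algebra, because substituting terms in $k$ fixed variables into an axiom produces a member of $E_k$. Call an algebra \textit{$k$-representable} if each set of at most $k$ elements is included in a subalgebra that is isomorphic to a set relation algebra. Such an algebra is clearly a model of $E_k^+$.

\section{Examples of relation algebras}\label{S:examples}

The following set relation algebras will occur as subalgebras of our models.

The algebra $\f M_3$ consists of the relations $0,\ident,\diver,1$ on a set with at least three elements. It is commutative, and $\diver;\diver=1$.

Let $K$ be a finite non-trivial Boolean algebra. Color the edges of a countably infinite complete graph with the atoms of $K$ so that for all distinct vertices $u,v$ and all colors $p,q$ there is a vertex $w$ with $uw$ colored $p$ and $wv$ colored $q$. A random coloring has this property with probability one. For $\alpha\in\{0,1\}$ and $x\in K$, let $(\alpha,x)$ denote the relation consisting of the pairs of distinct vertices whose color is below $x$, together with the identity relation if $\alpha=1$. For non-zero $x$ and $y$,
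\[(\alpha,x);(\beta,y)=\begin{cases}\diver&\text{if $x\cdot y=0$ and $\alpha\beta=0$,}\\ 1&\text{otherwise.}\end{cases}\]
So these symmetric relations form a set relation algebra $\f E(K)$.

The subsets of a group form an algebra under the Boolean operations and the multiplication and inversion of subsets. By Cayley's representation, this \textit{complex algebra} is isomorphic to a set relation algebra. We need the complex algebra of $\mathbb Z_3$, and the subalgebra $\f T$ of the complex algebra of $\mathbb Z_7$ with atoms $\ident=\{0\}$, $a=\{1,2,4\}$, and $a\cv=\{3,5,6\}$. In $\f T$ we have $a;a=a\cv;a\cv=\diver$ and $a;a\cv=a\cv;a=1$.

The algebra $\f G$ lives on a $3\times3$ array of points. Its atoms are $\ident$, the relation $p$ of being distinct points in one row, and the relation $q$ of being in different rows. Here $p;p=\ident+p$, $\,p;q=q;p=q$, and $q;q=1$.

Finally, the \textit{point algebra} $\f P$ is the set relation algebra on the rational numbers whose atoms are the relations $<$, $=$, and $>$.

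\section{Independence relative to laws with few variables}\label{S:theorem}

Call a set $\Sigma$ of Tarski's axioms \textit{$k$-sufficient} if every model of $\Sigma\cup E_k$ is a relation algebra. For $k\ge3$ every set is $k$-sufficient, since $E_3$ contains all ten axioms. The other cases are as follows.

\begin{theorem}\label{T:main}
Let $\Sigma$ be a subset of \R1--\R{10}.
\begin{enumerate}
\item[(i)] $\Sigma$ is $0$-sufficient if and only if it contains all ten axioms.
\item[(ii)] $\Sigma$ is $1$-sufficient if and only if it contains \R2, \R3, \R4, \R8, \R9, and at least two of \R1, \R7, \R{10}.
\item[(iii)] $\Sigma$ is $2$-sufficient if and only if it contains \R2 or \R8.
\end{enumerate}
The same statements hold with $E_k^+$ in place of $E_k$, and also when only finite models are considered.
\end{theorem}

The table in the introduction is obtained by taking for $\Sigma$ the sets of nine axioms.

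A \textit{$k$-independence model} for an axiom, or for a pair of axioms, is a finite $k$-representable algebra that satisfies all the other axioms and is not a relation algebra. Such a model shows that every $k$-sufficient set contains the axiom, or a member of the pair, in each version of the theorem.

After a preliminary construction, we give a model $\f C_n$ for each axiom \R{$n$}. It is a $1$-independence model for $n=2,3,4,8,9$, and a $0$-independence model for the other $n$. Since $1$-representable algebras are $0$-representable, this proves~(i). Part~(ii) is completed in Sections~\ref{S:one} and~\ref{S:pairs}, and part~(iii) is proved in Section~\ref{S:two}.

\section{A general construction}\label{S:construction}

Five of the models are obtained by imitating $\f E(K)$. Let $(L,+,-)$ be an algebra with distinct elements $\oo$ and $\ii$. Assume that addition is idempotent, that $\oo$ is neutral and $\ii$ is absorbing on both sides, that $x+y=\oo$ only if $x=y=\oo$, that $-\oo=\ii$, and that $-(-x)=x$. Let $\perp$ be a binary relation on $L\setminus\{\oo,\ii\}$. In particular, $x\perp y$ is false whenever $x$ or $y$ is $\ii$.

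The algebra $\f Q(L,\perp)$ has universe $\{0,1\}\times L$. Addition and complement are computed coordinatewise, using the two-element Boolean algebra in the first coordinate. Converse is the identity function, and $\ident=(1,\oo)$. Thus $0=(0,\oo)$, $\diver=(0,\ii)$, and $1=(1,\ii)$. Call an element \textit{proper} if it differs from $0$ and $\ident$. Put $0;r=r;0=0$ and $\ident;r=r;\ident=r$, and for proper elements put
\[(\alpha,x);(\beta,y)=\begin{cases}\diver&\text{if $x\perp y$ and $\alpha\beta=0$,}\\ 1&\text{otherwise.}\end{cases}\]

\begin{lemma}\label{L:Q}
The algebra $\f Q(L,\perp)$ satisfies \R4, \R5, \R6, and \R9. It satisfies each of \R1--\R3 just in case $L$ does. Moreover\textup:
\begin{enumerate}
\item[(a)] It satisfies \R7 if and only if $\perp$ is symmetric.
\item[(b)] It satisfies \R8 provided that, for all $x,y,z\ne\oo$, we have $(x+y)\perp z$ if and only if $x\perp z$ and $y\perp z$.
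\item[(c)] It satisfies \R{10} provided that $x\perp-x$ for all $x\ne\oo,\ii$, and that $x\perp y$ implies $x+-y=-y$.
\item[(d)] It is $k$-representable provided that any $k$ elements of $L$ lie in a finite Boolean subalgebra $K$, with zero $\oo$ and unit $\ii$, such that for non-zero $x,y\in K$ we have $x\perp y$ if and only if $x\cdot y=\oo$.
\end{enumerate}
\end{lemma}

\begin{proof}
Axiom \R4 is trivial if one of the factors is $0$ or $\ident$. Otherwise both sides are $1$, because the product of $\diver$ or $1$ with a proper element, in either order, is $1$. The other initial assertions and~(a) are immediate. For~(d), note that $\{0,1\}\times K$ is a subalgebra isomorphic to $\f E(K)$.

In (b), the axiom is trivial if $t$ is not proper, if $r$ or $s$ is $0$, or if $r=s=\ident$. In the remaining cases both sides belong to $\{\diver,1\}$. Let $t=(\gamma,z)$. If $r=(\alpha,x)$ and $s=(\beta,y)$ are proper, then each side is $\diver$ exactly when $x\perp z$, $\,y\perp z$, and $\alpha\gamma=\beta\gamma=0$. If one of $r,s$ is $\ident$ and the other is a proper element $(\alpha,x)$, then each side is $\diver$ exactly when $x\perp z$ and $\gamma=0$.

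In (c), the axiom is trivial if $r$ is not proper or $s=0$. Let $r=(\alpha,x)$ be proper. If $s=\ident$, then $r;-r$ is $\diver$, except that it is $0$ when $r=1$, so the axiom holds. Let $s=(\beta,y)$ be proper. If $r;s=1$, then the first summand in \R{10} is $0$. Otherwise that summand is $r;\ident=r$, and we have $x\perp y$ and $\alpha\beta=0$. These conditions give $r+-s=-s$.
\end{proof}

\section{Independence of (R1)}

Take for $\f C_1$ the model from Section~5 of~\cite{agjn}. It is the two-element group, with the group operation as relative multiplication, the group identity as $\ident$, and
\[r+s=r,\qquad -r=r\cv=r.\]
As is shown there, it satisfies every axiom except \R1. The set $\{\ident\}$ is a subalgebra, isomorphic to the set relation algebra on the empty set. So $\f C_1$ is $0$-representable.

\section{Independence of (R2)}\label{S:r2}

Let $G$ be the group $\mathbb Z_3\times\mathbb Z_3$, written multiplicatively. A \textit{line} is a coset of a subgroup of order three. Distinct elements $g,h$ lie on exactly one line, whose third element is $(gh)^{-1}$. Let $\overline G=\{\bar g:g\in G\}$ be a disjoint copy of $G$, and put
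\[S=\{\oo,\ii\}\cup G\cup\overline G.\]
Complement interchanges $\oo$ with $\ii$, and $g$ with $\bar g$. Addition is commutative and idempotent, with $\oo$ neutral and $\ii$ absorbing, and for $g\neq h$ we put
\[g+\bar g=\ii,\qquad g+h=\overline{(gh)^{-1}},\qquad g+\bar h=\bar h,\qquad \bar g+\bar h=\ii.\]
For each line $\ell$, the set $S_\ell=\{\oo,\ii\}\cup\ell\cup\overline\ell$ is an eight-element Boolean algebra whose atoms are the elements of $\ell$. Any two elements of $S$ lie in some $S_\ell$, so \R1 and \R3 hold. Axiom \R2 fails, since for non-collinear $g,h,k$ we have
\[(g+h)+k=\overline{(gh)^{-1}}\ne\overline{(hk)^{-1}}=g+(h+k).\]

Expand $S$ to an algebra $\f C_2$ as follows. Let $\ident$ be the identity of $G$. Converse fixes $\oo$ and $\ii$, and sends $g$ to $g^{-1}$ and $\bar g$ to $\overline{g^{-1}}$. Relative multiplication is commutative, with $\oo;r=\oo$ for all $r$, with $\ii;r=\ii$ for $r\ne\oo$, and with
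\[g;h=gh,\qquad g;\bar h=\overline{gh},\qquad \bar g;\bar h=\ii.\]
A product of three factors different from $\oo$ is $\ii$ if some factor is $\ii$ or at least two factors are barred. Otherwise it is the group product, barred if one factor is barred. This description does not depend on the bracketing, so \R4 holds. Axioms \R5 and \R6 are clear. Inversion is an automorphism of $G$, so converse preserves both binary operations, and \R7 and \R9 follow.

Axiom \R8 is trivial if $r=s$ or if one of $r,s,t$ is $\oo$, so assume otherwise. If $t\in G$, it holds because translations permute the lines. If $t\notin G$, then the left side is $\ii$, because $r+s\in\overline G\cup\{\ii\}$. The right side is also $\ii$, because either one of its summands is $\ii$ or they are distinct members of $\overline G$.

Axiom \R{10} is trivial if $r=\oo$, if $s=\oo$, or if $r;s=\ii$. In the remaining cases $(r,s)$ has one of the forms $(g,h)$, $(g,\bar h)$, $(\bar g,h)$. Then $r\cv;-(r;s)$ is $\bar h$, $h$, $\bar h$ respectively, and this is $-s$.

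Every element lies in a set $S_\ell$ with $\ell$ a subgroup. Such a set is a subalgebra isomorphic to the complex algebra of $\mathbb Z_3$. So $\f C_2$ is $1$-representable.

\section{Independence of (R3)}

Let $L=\{\oo,\ii,a,-a,b,-b\}$ be the join semilattice with least element $\oo$ and greatest element $\ii$ in which the other four elements are pairwise incomparable. For $x,y\ne\oo,\ii$, let $x\perp y$ mean $y=-x$, and put $\f C_3=\f Q(L,\perp)$. Axiom \R3 fails, because
\[-(-a+b)+-(-a+-b)=\oo\ne a.\]
The relation $\perp$ is symmetric and satisfies the condition in Lemma~\ref{L:Q}(c). The condition in~(b) holds because each side of it says that $x=y=-z$. The condition in~(d) holds for $k=1$ with $K=\{\oo,x,-x,\ii\}$. So $\f C_3$ is a $1$-independence model for \R3.

\section{Independence of (R4)}\label{S:r4}

Let $\f C_4$ be the Boolean algebra with atoms $\ident,a,b,c$, with the identity function as converse. Let $\ident$ be a two-sided identity element, and whenever $\{p,q,u\}=\{a,b,c\}$ put
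\[p;p=\ident+p,\qquad p;q=u.\]
Extend this operation distributively to all elements. Axiom \R4 fails, since
\[(a;a);b=b+c\ne b=a;(a;b).\]
Axioms \R1--\R3 and \R5--\R9 are evident. For atoms $r,s,t$, the condition $t\le r;s$ is invariant under all permutations of $r,s,t$. Hence, for arbitrary elements, $(r;s)\cdot t=0$ implies $(r;t)\cdot s=0$. Taking $t=-(r;s)$ gives \R{10}.

Each element lies in a Boolean subalgebra with atoms of the form $\ident$, $p$, $q+u$. Since $p;(q+u)=q+u$ and $(q+u);(q+u)=1$, this is a subalgebra isomorphic to $\f G$. So $\f C_4$ is $1$-representable.

\section{Independence of (R5)}

Let $\f C_5$ be the four-element Boolean algebra with $\ident=1$ and the identity function as converse. Let $r;s$ be $1$ if $r$ and $s$ are both non-zero, and $0$ otherwise. Axiom \R5 fails when $r$ is an atom. Axioms \R4 and \R6--\R9 are evident, and \R{10} holds because $r;-(r;s)=0$ whenever $s\ne0$. The subalgebra $\{0,1\}$ is isomorphic to the set relation algebra on one point, so $\f C_5$ is $0$-representable.

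\section{Independence of (R6)}

Take the Boolean algebra with atoms $\ident,a,b$, and put $M=\{0,\ident,\diver,1\}$. Converse in $\f C_6$ is the Boolean endomorphism $h$ given by
\[h(\ident)=\ident,\qquad h(a)=\diver,\qquad h(b)=0.\]
It maps onto $M$ and fixes $M$ pointwise. Define $r;s$ to be the sum of the elements $p;s$ over the atoms $p\le r$. Here $\ident;s=s$; the product $b;s$ is $b$ if $s=\ident$, and $0$ otherwise; and $a;s$ is given by the following table, which also records the sum $z(s)=s+a;s$.
\[\begin{array}{c|cccccccc}
s&0&b&\ident&\ident+b&a&\diver&\ident+a&1\\ \hline
a;s&0&b&a&a&1&1&\ident+a&1\\
z(s)&0&b&\ident+a&1&1&1&\ident+a&1
\end{array}\]
Axiom \R6 fails at $b$, while \R1--\R3, \R5, \R8, and \R9 are clear. The set $M$ is a subalgebra isomorphic to $\f M_3$, so $\f C_6$ is $0$-representable.

By \R8, it suffices to verify \R4 when $r$ is an atom. The cases $r=\ident$ and $t=\ident$ are trivial, so assume $t\ne\ident$. Then $s;t$ is one of $0$, $t$, $a;t$, $z(t)$, and none of these is $\ident$. If $r=b$, both sides are therefore $0$. Let $r=a$. The table shows that
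\[a;(a;t)=z(t)=a;z(t).\]
If $s\le b$, both sides of \R4 are $0$. If $s$ is $\ident$ or $\ident+b$, both sides are $a;t$. If $s\ge a$, then $a;s\ge\ident+a$, so the left factor $a;s$ sends $t$ to $z(t)$. Also $s;t$ is $a;t$ or $z(t)$, so $a;(s;t)=z(t)$ as well.

The equation $h(r;s)=h(r);h(s)$ is additive in $r$, and for atoms $r$ it can be read from the definitions. Since $\f M_3$ is commutative, \R7 follows.

For \R{10}, put $w=r\cv;-(r;s)$. Applying $h$ and using \R{10} in $\f M_3$, we get $h(w\cdot s)=0$, that is, $w\cdot s\le b$. It remains to show that $b\le s$ implies $b\not\le w$. So let $s$ be one of $b$, $\ident+b$, $\diver$, $1$. If $h(r)=0$, then $w=0$. If $h(r)=\ident$, then $w=-s$. If $h(r)=\diver$, then $r;s=a;s\in\{b,a,1\}$, so $w\in\{\ident+a,a,0\}$. If $h(r)=1$, then $r;s=z(s)\in\{b,1\}$, so $w\in\{\ident+a,0\}$. In no case is $b\le w$.

\section{Independence of (R7)}

Take the same Boolean algebra and the same set $M$, with the identity function as converse. In $\f C_7$ put $0;s=r;0=0$, and for non-zero $r,s$ put
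\[r;s=\begin{cases}
r&\text{if $s=\ident$,}\\
s\cdot\diver&\text{if $s\notin M$,}\\
s&\text{if $s\in\{\diver,1\}$ and $r=\ident$,}\\
1&\text{if $s\in\{\diver,1\}$ and $r\ne\ident$.}
\end{cases}\]
Axiom \R7 fails because $a;b=b$ and $b;a=a$. Again $M$ is a subalgebra isomorphic to $\f M_3$. Axioms \R1--\R3, \R5, \R6, and \R9 are clear, and \R8 holds because each case of the definition is additive in $r$.

In \R4 we may assume that $r,s,t$ are non-zero, so that all products are non-zero, and that $t\ne\ident$. If $t\notin M$, both sides are $t\cdot\diver$. If $t\in\{\diver,1\}$ and $s=\ident$, both sides are $r;t$. If $t\in\{\diver,1\}$ and $s\ne\ident$, then $r;s\ne\ident$, and both sides are $1$.

In \R{10} we may assume that $r$ and $s$ are non-zero and not both in $M$. If $s\notin M$, then $r;-(r;s)=-s\cdot\diver$. Otherwise $r\notin M$, and $r;-(r;s)$ is $-r\cdot\diver$ if $s=\ident$, and $0$ if $s\in\{\diver,1\}$. In each case it is below $-s$.

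\section{Independence of (R8)}

Let $L$ be the Boolean algebra with atoms $a,b,c$. For $x,y\ne\oo,\ii$, let $x\perp y$ mean $y=-x$, and put $\f C_8=\f Q(L,\perp)$. By Lemma~\ref{L:Q}(a),(c),(d), this algebra is $1$-representable and satisfies the nine axioms other than \R8. For $r=(0,a)$, $s=(0,b)$, and $t=(0,c)$ we have
\[(r+s);t=\diver\ne1=r;t+s;t.\]

\section{Independence of (R9)}

Let $I=\{1,2,3,4\}$, and identify the subsets of $I$ with the vectors of zeros and ones in $\mathbb N^4$. For $y\in\mathbb N^4$, let $\varphi_y$ be the permutation
\[\varphi_y=(3\;4)^{y_1+y_2}\,(1\;2)^{y_3+y_4},\]
acting on $\mathbb N^4$ by permuting coordinates. These permutations commute, are their own inverses, and preserve the sums $x_1+x_2$ and $x_3+x_4$. Define
\[x\circ y=\varphi_y(x)+y,\qquad y^*=\varphi_y(y),\]
where $+$ is vector addition. Then $\varphi_{x\circ y}=\varphi_x\varphi_y$ and $\varphi_{y^*}=\varphi_y$. Consequently $y^{**}=y$, and
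\begin{gather*}
(x\circ y)\circ z=\varphi_z\varphi_y(x)+\varphi_z(y)+z=x\circ(y\circ z),\\
(x\circ y)^*=\varphi_x(x)+\varphi_x\varphi_y(y)=y^*\circ x^*.
\end{gather*}
If $x\circ y$ is a set, then so are $x$ and $y$. For sets $x$ and $y$, the vector $x\circ y$ is a set exactly when $x\cap y^*=\varnothing$, and it is then $\varphi_y(x)\cup y$.

Write $y'$ for the complement in $I$ of a set $y$. We have $\varphi_{y'}=\varphi_y$, so if $u=x\circ y$ is a set, then
\begin{equation}\label{E:cancel}
x^*\circ u'=\varphi_u\varphi_x(x)+u'=\varphi_y(x)+u'=y'.
\end{equation}
The sets $\{1,3\}$, $\{1,4\}$, $\{2,3\}$, $\{2,4\}$ satisfy $y^*=y'$. All other sets satisfy $y^*=y$.

The universe of $\f C_9$ consists of the pairs $(\alpha,x)$ with $\alpha\in\{0,1\}$ and $x\subseteq I$. The Boolean operations are coordinatewise, $\ident=(1,\varnothing)$, and $(\alpha,x)\cv=(\alpha,x^*)$. Put $0;r=r;0=0$, and for non-zero elements put
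\[(\alpha,x);(\beta,y)=\begin{cases}(\alpha\beta,x\circ y)&\text{if $x\circ y$ is a set,}\\ 1&\text{otherwise.}\end{cases}\]
Axiom \R9 fails, because converse fixes $(0,\{1\})$ and $(0,\{3\})$ but sends their sum to $(0,\{2,4\})$. Axioms \R1--\R3, \R5, and \R6 are clear. The other four axioms are trivial if one of the elements is $0$, so let $r=(\alpha,x)$, $s=(\beta,y)$, and $t=(\gamma,z)$ be non-zero.

Products of non-zero elements are non-zero, and the product of $1$ with a non-zero element, in either order, is $1$. So both sides of \R4 are $(\alpha\beta\gamma,x\circ y\circ z)$ if $x\circ y\circ z$ is a set, and both are $1$ otherwise. Axiom \R7 follows from $(x\circ y)^*=y^*\circ x^*$. Both sides of \R8 are $1$ if $x\cup y$ meets $z^*$, and otherwise both are
\[\bigl(\max(\alpha,\beta)\,\gamma,\ \varphi_z(x)\cup\varphi_z(y)\cup z\bigr).\]
Axiom \R{10} is trivial if $r;s=1$. Otherwise, \eqref{E:cancel} gives
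\[r\cv;-(r;s)=(\alpha(1-\alpha\beta),y')\le(1-\beta,y')=-s.\]

Every element lies in a set $\{0,1\}\times\{\varnothing,y,y',I\}$ with $y\ne\varnothing,I$. This set is closed under converse, because $y^*$ is $y$ or $y'$. For $x,z\in\{y,y'\}$, the product $(\alpha,x);(\gamma,z)$ is $1$ if $x=z^*$, and $(\alpha\gamma,I)$ otherwise. It follows that the set is a subalgebra. It is isomorphic to $\f E(K)$, for a four-element $K$, if $y^*=y$, and to $\f T$ if $y^*=y'$. So $\f C_9$ is $1$-representable.

\section{Independence of (R10)}

Let $\f C_{10}$ be the four-element Boolean algebra with $r;s=r\cdot s$ and $\ident=1$, and with converse the automorphism that interchanges the two atoms. Axioms \R1--\R9 are clear, and $\{0,1\}$ is a subalgebra isomorphic to the set relation algebra on one point. If $r$ is an atom and $s=1$, then $r\cv;-(r;s)=-r\not\le-s$, so \R{10} fails.

This completes the proof of Theorem~\ref{T:main}(i).

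\section{Axiom systems with one-variable laws}\label{S:one}

Throughout this section, $\f A$ is a model of $E_1$ and of \R2, \R3, \R4, \R8, \R9. Thus each subalgebra $\gen r$ is a relation algebra. In particular, \R5 and \R6 hold, addition is idempotent, and $-(-r)=r$. We show that any two of \R1, \R7, \R{10} imply the third.

\begin{lemma}\label{L:comm}
If $\f A$ satisfies \R7 and \R{10}, then it satisfies \R1.
\end{lemma}

\begin{proof}
Given $r$ and $s$, put $m=-(-r+s)$ and $n=-(-r+-s)$. Axiom \R3, applied to $s$ and to $-s$, gives $m+n=r=n+m$. By associativity and idempotence,
\begin{equation}\label{E:absorb}
m+r=r=r+m.
\end{equation}
With $r=-x$ and $s=y$, the first equation says that $-(x+y)+-x=-x$. Now take $r=x+y$ and $s=-x$. Then $m=x$, and the second equation becomes
\begin{equation}\label{E:leftreg}
x+y+x=x+y.
\end{equation}

Next we show that $y+x=y$ implies $x+y=y$. Assume $y+x=y$, and put $u=x\cv;-y$ and $v=y\cv;-y$. Then $v+u=v$, by \R8 and \R9. In $\gen y$ we have $\diver+v=\diver$, so
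\[\diver+u=\diver+v+u=\diver+v=\diver.\]
Computing in $\gen u$, we obtain $\ident+-u=-u$. Since \Rl{} follows from \R6--\R9, this gives $x+x;-u=x;-u$. Also $x;-u+y=y$, by \R{10} with $r=x\cv$ and $s=-y$. Hence
\[x+y=x+x;-u+y=x;-u+y=y.\]

Apply this implication with $x=s$ and $y=r+s$. It yields $s+r+s=r+s$, and the left side is $s+r$ by~\eqref{E:leftreg}.
\end{proof}

In the next two lemmas \R1 is assumed. So the Boolean part of $\f A$ is a Boolean algebra, converse is an automorphism of it by \R6 and \R9, and $r;t$ is monotone in $r$ by \R8.

\begin{lemma}\label{L:orth}
If $\f A$ satisfies \R1 and one of \R7, \R{10}, then \eqref{E:orth} holds in $\f A$.
\end{lemma}

\begin{proof}
If $r\cdot s=0$, then $r\cv;s\le(-s)\cv;s\le\diver$, the last step being carried out in $\gen s$. For the converse, assume $r\cv;s\le\diver$.

Suppose first that \R7 holds. Then so does \Rl, and relative multiplication is monotone in both arguments. For $c=r\cdot s$ we get $c\cv;c\le\diver$, and therefore $c=0$, by~\eqref{E:orth} in $\gen c$.

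Suppose now that \R{10} holds. It suffices to prove that
\begin{equation}\label{E:refl}
\ident\le w\qquad\text{implies}\qquad x\le x;w.
\end{equation}
Indeed, taking $w=-(r\cv;s)$ we then obtain $r\le r;-(r\cv;s)\le-s$, by \R{10} and \R6.

Let $\ident\le w$. We first prove~\eqref{E:refl} for an element $f\le\ident$. Put $g=\ident\cdot-f$. Then $f;(g;w)=(f;g);w=0;w=0$. Axiom \R{10}, with $r=f$ and $s=g;w$, gives $f;1\le-(g;w)$. Since $f\le f;1$, the element $f$ is disjoint from $g;w$. But
\[f\le w=\ident;w=f;w+g;w,\]
so $f\le f;w$.

For arbitrary $x$, put $c=x\cdot-(x;w)$. Since $c;w\le x;w$, we have $c\cdot(c;w)=0$, and so $c\cv;(c;w)\le\diver$ by the first line of the proof. For $f=\ident\cdot(c\cv;c)$ it follows that
\[f\le f;w\le(c\cv;c);w\le\diver.\]
Thus $f=0$, that is, $c\cv;c\le\diver$. As before, this gives $c=0$, which proves~\eqref{E:refl}.
\end{proof}

The next argument is the familiar one that derives residuation from a cyclic dualizing element, here $\diver$ (compare~\cite{gj}).

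\begin{lemma}\label{L:third}
If $\f A$ satisfies \R1 and one of \R7, \R{10}, then it satisfies the other.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:orth} and \R4,
\begin{equation}\label{E:cycle}
(r;s)\cdot t=0\qquad\text{if and only if}\qquad (t\cv;r);s\le\diver.
\end{equation}
If \R7 holds, then $t\cv;r=(r\cv;t)\cv$, so the right side of~\eqref{E:cycle} is equivalent to $(r\cv;t)\cdot s=0$. Taking $t=-(r;s)$ gives \R{10}.

Suppose that \R{10} holds. By Lemma~\ref{L:orth}, the inequalities $x;y\le\diver$ and $y;x\le\diver$ say that $x\cv\cdot y=0$ and $y\cv\cdot x=0$ respectively, so they are equivalent. Hence $(r;s)\cdot t=0$ if and only if $s;(t\cv;r)\le\diver$. By \R8, this last condition holds for $s=s_1+s_2$ exactly when it holds for both $s_1$ and $s_2$. So $r;(s_1+s_2)$ and $r;s_1+r;s_2$ are disjoint from the same elements $t$, and are therefore equal. This proves \Rl, and \R7 follows by the result of~\cite{agjn} quoted in Section~\ref{S:axioms}.
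\end{proof}

Lemmas~\ref{L:comm} and~\ref{L:third} show that the sets described in Theorem~\ref{T:main}(ii) are $1$-sufficient.

\section{The minimality of these systems}\label{S:pairs}

To finish the proof of Theorem~\ref{T:main}(ii), we need a $1$-independence model for each pair of axioms from \R1, \R7, \R{10}.

\subsection*{The pair \R1, \R{10}}
Let $L=\{\oo,\ii,a,b,-a,-b\}$, and call $\{a,b\}$ and $\{-a,-b\}$ the two \textit{sides}. Let $\oo$ be neutral and $\ii$ absorbing. Put $x+y=x$ if $x$ and $y$ are on the same side, and $x+y=\ii$ if they are on opposite sides. Let $x\perp y$ mean that $x$ and $y$ are on opposite sides.

Addition is not commutative. It is associative, because a sum is $\ii$ if its terms include $\ii$ or elements of both sides, and otherwise it is the first term different from $\oo$, or $\oo$ if there is none. Axiom \R3 is clear for $r\in\{\oo,\ii\}$, and for any other $r$ its two summands are $r$ and $\oo$ in some order. The conditions in Lemma~\ref{L:Q}(a),(b) hold, and so does the one in~(d) for $k=1$, with $K=\{\oo,x,-x,\ii\}$. So $\f Q(L,\perp)$ is the required model.

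\subsection*{The pair \R7, \R{10}}
Let $L$ be the Boolean algebra with atoms $a,b,c$. For $y\ne\oo,\ii$ put $g(y)=-y$, with the one exception $g(a+b)=a+c$. For $x,y\ne\oo,\ii$, let $x\perp y$ mean $x\le g(y)$. The condition in Lemma~\ref{L:Q}(b) holds. So does the one in~(d) for $k=1$, since $-y\le g(y)$ and $y\not\le g(y)$ for all $y\ne\oo,\ii$. We have $a\perp(a+b)$ but not $(a+b)\perp a$, so \R7 fails. Thus $\f Q(L,\perp)$ is the required model.

\subsection*{The pair \R1, \R7}
In the point algebra $\f P$, let $M=\{0,\ident,\diver,1\}$, and let $N$ consist of the other four relations $<$, $\le$, $>$, $\ge$. Form an algebra whose elements are the members of $M$ and two copies of each member of $N$, carrying the \textit{tags} $1$ and $2$. Each operation is performed in $\f P$. If the result is in $N$, then some argument is tagged, because $M$ is a subalgebra, and the result is tagged as follows. A complement or converse takes the tag of its argument. A sum takes the tag of its leftmost tagged argument, and a product takes the tag of its rightmost tagged argument.

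The set $M$ together with the elements of one tag is a copy of $\f P$, so the algebra is $1$-representable. Axiom \R1 fails for the two copies of $<$. Forgetting tags is a homomorphism onto $\f P$. To verify an axiom, it therefore suffices to compare the tags of its two sides when their common value in $\f P$ lies in $N$. For \R5, \R6, and \R9 this is immediate.

If a sum of three terms has its value in $N$, then no partial sum is $\diver$ or $1$. So every partial sum with a tagged term is tagged, and both sides of \R2 take the leftmost tag. In \R3, the element $r$ is tagged, and each summand is untagged or has the tag of $r$.

The set $J=\{0,\diver,1\}$ is closed under multiplication on either side by arbitrary elements of $\f P$, and $x;y=\ident$ only if $x=y=\ident$. So if a product of three factors has its value in $N$, then every partial product with a tagged factor is tagged, and both sides of \R4 take the rightmost tag. In \R8, either $t=\ident$, and the axiom is trivial, or $t$ is tagged, and both sides have its tag.

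In \R{10}, the element $s$ is tagged. A product in $\f P$ whose right factor is in $N$ belongs to $N\cup\{0,1\}$. If $r;s$ is tagged, then it has the tag of $s$, so $r\cv;-(r;s)$ is untagged or has that tag. If $r;s\in\{0,1\}$, then $r\cv;-(r;s)$ is in $J$ and is untagged. In both cases the left side of \R{10} has the tag of $s$.

This completes the proof of Theorem~\ref{T:main}(ii).

\section{Axiom systems with two-variable laws}\label{S:two}

Let $F$ be the finite subset of $E_2$ that consists of \R5, \R6, \R7, \R9, \R{10}, the laws $0;x=0$ and $x;0=0$, and all instances of \R4, \R8, and \Rl{} in which each variable is replaced by one of the terms
\[x,\qquad y,\qquad x+y,\qquad x\cdot y,\qquad x\cdot-y,\qquad -x\cdot y.\]

\begin{lemma}\label{L:F}
Every model of \R1--\R3 and $F$ is a relation algebra.
\end{lemma}

\begin{proof}
Call a triple of elements \textit{admissible} if, for some values of $x$ and $y$, each entry is a value of one of the six terms. Axioms \R4, \R8, and \Rl{} hold for admissible triples, taken in any order. A triple with a repeated entry is admissible. So is a triple of pairwise disjoint elements $p,q,u$, since for $x=p+q$ and $y=p+u$ we have
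\[p=x\cdot y,\qquad q=x\cdot-y,\qquad u=-x\cdot y.\]

Let $B$ be a finite subalgebra of the Boolean part of the model. It need not be closed under relative multiplication. We claim that for all $u,v\in B$,
\begin{equation}\label{E:atoms}
u;v=\textstyle\sum\{p;q:\text{$p\le u$ and $q\le v$ are atoms of $B$}\}.
\end{equation}
The proof is by induction on the number of atoms below $u$ plus the number below $v$. The claim is clear if $u$ or $v$ is $0$, or if both are atoms. Otherwise, we can split one of $u,v$ into two disjoint non-zero elements of $B$ that form an admissible triple with the other one, as follows. If $u\cdot v=0$, split whichever is not an atom in any way; the triple is pairwise disjoint. If $u=v$, split $u$ in any way; the triple has the form $x,y,x+y$. In the remaining case, $u\cdot v$ is non-zero and differs from $u$ or from $v$. Split $u$ into $u\cdot v$ and $u\cdot-v$, or $v$ into $u\cdot v$ and $-u\cdot v$, accordingly. Now \R8 or \Rl{} expresses $u;v$ as a sum of two products to which the induction hypothesis applies, and \eqref{E:atoms} follows.

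Given $r,s,t$, let $B$ be the Boolean subalgebra that they generate. Equation~\eqref{E:atoms} shows that \R8 and \Rl{} hold for $r,s,t$. So both laws hold throughout the model. Consequently $r;(s;t)$ and $(r;s);t$ are the sums of the elements $p;(q;u)$ and $(p;q);u$ respectively, taken over the atoms $p\le r$, $q\le s$, and $u\le t$ of $B$. Every triple of atoms is admissible, so the two sums agree term by term. This proves \R4.
\end{proof}

\begin{lemma}\label{L:R8R2}
Every model of $E_2$ and \R8 satisfies \R2.
\end{lemma}

\begin{proof}
Any two elements generate a relation algebra. Hence $x\cdot z=0$ if and only if $x;z\cv\le\diver$. Also, $u+v\le\diver$ if and only if $u\le\diver$ and $v\le\diver$. Together with \R8, these facts give
\[(x+y)\cdot z=0\qquad\text{if and only if}\qquad x\cdot z=0\ \text{ and }\ y\cdot z=0.\]
So for $p=r+(s+t)$ and $q=(r+s)+t$, the conditions $p\cdot z=0$ and $q\cdot z=0$ are equivalent for every $z$. Taking $z=-p$ and $z=-q$, and computing in $\gen{p,q}$, we obtain $p=q$.
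\end{proof}

Since $E_2$ contains \R1, \R3, and $F$, the two lemmas show that each of \R2 and \R8 is $2$-sufficient by itself.

It remains to give a $2$-independence model for the pair \R2, \R8. Let $(S,+,-)$ be the algebra of Section~\ref{S:r2}, and for $x,y\ne\oo,\ii$ let $x\perp y$ mean $x\cdot y=\oo$. Any two elements of $S$ lie in one of the Boolean algebras $S_\ell$. By Lemma~\ref{L:Q}(d), the algebra $\f Q(S,\perp)$ is $2$-representable, so it satisfies the seven axioms that have at most two variables. By the same lemma it satisfies \R4 but not \R2. This completes the proof of Theorem~\ref{T:main}.

\begin{corollary}\label{C:single}
There is an equation $\varepsilon$ in two variables such that \R1, \R2, \R3, and $\varepsilon$ axiomatize the class of relation algebras. No set of equations in one variable can take the place of $\varepsilon$. Every equational axiomatization of the class contains an equation with at least three variables, and \R4 cannot be the only such equation.
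\end{corollary}

\begin{proof}
Write the members of $F$ as $\sigma_j=\tau_j$, using the variables $x$ and $y$, and let $\varepsilon$ be
\[\textstyle\sum_j(\sigma_j\cdot-\tau_j+-\sigma_j\cdot\tau_j)=0.\]
In the presence of \R1--\R3 this equation is equivalent to $F$, so the first assertion follows from Lemma~\ref{L:F}. The second assertion is shown by the model $\f C_4$, and the third by the model $\f Q(S,\perp)$.
\end{proof}

\end{document}
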